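\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\M}{\mathcal{M}}
\newcommand{\Rt}{\mathsf{S}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Span}{\mathrm{Span}}

\title{Packing of Arborescences with Rank Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durand de Gevigney, Nguyen and Szigeti characterised the digraphs having a packing of
arborescences in which the roots that reach each vertex form a base of a given matroid. They also
observed that the problem becomes NP-complete when each vertex demands its own rank. We prove that
the natural cut condition stays necessary and sufficient for arbitrary demands, provided that every
vertex of non-maximum demand has in-degree at least its out-degree. In an Eulerian digraph, one
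packing therefore gives all vertices their largest possible ranks at once.

A layered form of the result is a common generalisation of Kir\'aly's matroid-reachability theorem
and of the theorem of Bang-Jensen, Frank and Jackson. The packing can be found in polynomial time,
and the degree hypothesis cannot be relaxed by one unit at one vertex.
\end{abstract}

\section{Introduction}

Let $D=(V,A)$ be a loopless digraph, possibly with parallel arcs. For $X\subseteq V$, we write
$\rho(X)$ and $\delta(X)$ for the numbers of arcs entering and leaving $X$, and $P(X)$ for the set of
vertices from which $X$ is reachable, $X$ included. A \emph{digraph with roots} $(D,\Rt,\pi)$ consists
of $D$, a finite set $\Rt$ and a map $\pi:\Rt\to V$. We put $\Rt_X=\pi^{-1}(X)$.

Let $\M$ be a matroid on $\Rt$ with rank function $r$. A \emph{flat} is a set $H$ with
$\Span(H)=H$. The map $\pi$ is \emph{$\M$-independent} if every $\Rt_v$ is independent. A
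\emph{packing} is a family $(T_s)_{s\in\Rt}$ of arc-disjoint arborescences, $T_s$ being rooted at
$\pi(s)$ and possibly having no arcs. The vertex $v$ \emph{receives} the set
$B_v=\{s\in\Rt: v\in V(T_s)\}$. The packing is \emph{independent} if every $B_v$ is independent.
\medskip

Edmonds' theorem on disjoint spanning arborescences \cite{E} has the following matroid extension.

\begin{theo}[Durand de Gevigney, Nguyen, Szigeti \cite{DNS}]\label{dns}
There is a packing in which every $B_v$ is a base of $\M$ if and only if $\pi$ is $\M$-independent
and $\rho(X)+r(\Rt_X)\ge r(\Rt)$ for all non-empty $X\subseteq V$.
\end{theo}

Kir\'aly combined it with the reachability theorem of Kamiyama, Katoh and Takizawa \cite{KKT}.

\begin{theo}[Kir\'aly \cite{K}]\label{kir}
There is a packing in which every $B_v$ is a base of $\Rt_{P(v)}$ if and only if $\pi$ is
$\M$-independent and $\rho(X)+r(\Rt_X)\ge r(\Rt_{P(X)})$ for all non-empty $X\subseteq V$.
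\end{theo}

Theorem \ref{kir} was later carried over to directed hypergraphs \cite{FKLST}, to mixed graphs and
mixed hypergraphs \cite{GY,HS}, and to packings with a bounded number of arborescences \cite{HPS}.
In all these results each vertex receives the whole rank of the roots from which it is reachable.
Hence they say nothing once a single vertex lies behind a cut that is too small for this. An older
extension of Edmonds' theorem does allow such vertices, but it has one root vertex and no matroid.
Let $\lambda(z,v)$ be the maximum number of arc-disjoint paths from $z$ to $v$.

\begin{theo}[Bang-Jensen, Frank, Jackson \cite{BFJ}]\label{bfj}
Let $z\in V$, and suppose that $\lambda(z,v)\ge k$ for every $v\ne z$ with $\rho(v)<\delta(v)$. Then
there are $k$ arc-disjoint arborescences rooted at $z$ such that every $v\neq z$ belongs to
$\min\{k,\lambda(z,v)\}$ of them.
\end{theo}

Let $b:V\to\mathbb Z_+$ be a \emph{demand} function. Throughout the paper,
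$b(X)=\max\{b(v):v\in X\}$. An \emph{$(\M,b)$-packing} is a packing with $r(B_v)\ge b(v)$ for all
$v\in V$. This notion comes from the final remarks of \cite{DNS}, where it is noted that the
existence problem is solved by Theorem \ref{dns} for constant $b$ and is NP-complete in general.
The natural necessary condition is
\begin{equation}\label{cut}
\rho(X)+r(\Rt_X)\ge b(X)\qquad\text{for all non-empty }X\subseteq V.
\end{equation}
Our main theorem gives a degree hypothesis under which it is sufficient, for every matroid and every
placement of the roots.

\begin{theo}\label{main}
Let $(D,\Rt,\pi)$ be a digraph with roots, $\M$ a matroid on $\Rt$ and $b:V\to\mathbb Z_+$. Suppose
that $\rho(v)\ge\delta(v)$ for every vertex $v$ with $b(v)<b(V)$. Then an independent
$(\M,b)$-packing exists if and only if $\pi$ is $\M$-independent and \eqref{cut} holds.
\end{theo}

For $b\equiv r(\Rt)$ the hypothesis is void and we get Theorem \ref{dns}. For the free matroid on
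$k$ roots placed at $z$, with $b(z)=k$ and $b(v)=\min\{k,\lambda(z,v)\}$, we get Theorem \ref{bfj}.
In an Eulerian digraph the hypothesis holds for every $b$, which gives the following.

\begin{cor}\label{euler}
If $\rho(v)=\delta(v)$ for all $v\in V$ and $\pi$ is $\M$-independent, then there is an independent
packing such that $|B_v|=\min\{\rho(X)+r(\Rt_X):v\in X\subseteq V\}$ for all $v\in V$.
\end{cor}

We prove Theorem \ref{main} in the following layered form, of which it is the case $m=1$.

\begin{theo}\label{layer}
Let $(D,\Rt,\pi)$, $\M$ and $b$ be as above, without the degree hypothesis. Let $V_1,\dots,V_m$ be a
partition of $V$ with no arc from $V_j$ to $V_i$ for $i<j$. Suppose that, for every $j$,
\begin{itemize}
\item[(i)] $b(u)\ge\min\{b(V_j),r(\Rt_{P(u)})\}$ for every arc $uv$ entering $V_j$, and
\item[(ii)] every $v\in V_j$ with $b(v)<b(V_j)$ has in-degree at least its out-degree in $D[V_j]$.
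\end{itemize}
Then an independent $(\M,b)$-packing exists if and only if $\pi$ is $\M$-independent and \eqref{cut}
holds.
\end{theo}

Theorem \ref{kir} follows by taking $b(v)=r(\Rt_{P(v)})$ and the strong components as the parts. So
does its version for directed hypergraphs: replace each hyperarc with head $v$ by a new vertex $h$ of
demand $0$ in the part of $v$, with an arc from each tail to $h$ and the two arcs $hv$ and $vh$. We
do not treat the mixed and the bounded versions.
\medskip

The proof of Theorem \ref{bfj} splits off a vertex $x$ of least connectivity, applies induction and
puts $x$ back. We keep this plan, but with a matroid two difficulties appear. Splitting off $x$ loses
the roots placed at $x$. More seriously, when $x$ is put back, the arborescences passing through it
may use all its entering arcs and yet have dependent roots, say three points of a line, and none of
them can be exchanged without harming later vertices. We overcome the first difficulty by letting
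arcs carry roots. We overcome the second by proving a stronger statement, in which we only name a
flat for each arc and an opponent decides which element outside this flat is delivered.
\medskip

As in \cite{DNS}, an undirected result follows by orientation. Packings of rooted trees in a graph
$G=(V,E)$ are defined in the same way as packings of arborescences. Let $d(X)$ be the number of edges
leaving $X$ and $E(X)$ the set of edges induced by $X$.

\begin{theo}\label{undir}
Let $(G,\Rt,\pi)$ be a graph with roots, with $\pi$ $\M$-independent. Let $b:V\to\mathbb Z_+$,
$k=b(V)$, $T=\{v:b(v)=k\}$ and $q(X)=\max\{0,k-r(\Rt_X)\}$. Suppose that
\begin{itemize}
\item[(a)] every vertex of $V\setminus T$ has even degree,
\item[(b)] $\frac12d(X)+r(\Rt_X)\ge b(X)$ for all non-empty $X\subseteq V\setminus T$, and
\item[(c)] $\sum_i\frac12d(X_i)\ge\sum_i q(X_i)$ whenever $X_1,\dots,X_\ell$ are disjoint, each of
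them meets $T$ and their union contains $T$.
\end{itemize}
Then $G$ has an independent $(\M,b)$-packing of rooted trees.
\end{theo}

For $b\equiv r(\Rt)$, this is the sufficiency in the theorem of Katoh and Tanigawa \cite{KT}, in the
form given in \cite{DNS}. For the free matroid on $k$ roots placed at one vertex of $T$ and $b=0$
outside $T$, it yields Kriesell's result \cite{Kr}: under (a), if $G$ is $2k$-edge-connected between
the vertices of $T$, then it has $k$ edge-disjoint trees containing $T$.

\begin{proof}[Proof of Theorem \ref{undir}]
For a function $\mu$ on vertices, write $\mu[X]=\sum_{v\in X}\mu(v)$. We use two standard facts, see
\cite{F}. First, let $p$ be an integer-valued intersecting supermodular function on the non-empty
subsets of $T$, with $\sum_ip(Z_i)\le p(T)$ for every partition $\{Z_i\}$ of $T$. Then there is
$\mu:T\to\mathbb Z$ with $\mu[T]=p(T)$ and $\mu[Z]\ge p(Z)$ for all non-empty $Z$. Second, if
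$\mu:V\to\mathbb Z$ satisfies $\mu[V]=|E|$ and $\mu[X]\ge|E(X)|$ for all $X$, then $G$ has an
orientation with in-degrees $\mu$.

Let $\eta(v)=\frac12d(v)$, so that $\eta[X]-|E(X)|=\frac12d(X)$. For $\emptyset\neq Z\subseteq T$, let
\begin{align*}
p(Z)&=\max\{|E(X)|+q(X)-\eta[X\setminus T]:X\cap T=Z\}\\
    &=\eta[Z]+\max\{q(X)-\tfrac12d(X):X\cap T=Z\}.
\end{align*}
By (a) and the supermodularity of $|E(\cdot)|$ and $q$, the function $p$ is integer-valued and
intersecting supermodular. Given a partition $\{Z_i\}$ of $T$, choose maximisers $X_i$ of least total
size. They are disjoint, since $q$ is non-increasing and
$d(X_i\setminus X_j)+d(X_j\setminus X_i)\le d(X_i)+d(X_j)$. Hence (c) gives $\sum_ip(Z_i)\le\eta[T]$.
The choice $X=V$ gives $p(T)\ge\eta[T]$, so $p(T)=\eta[T]$.

Take $\mu$ from the first fact and extend it by $\eta$ outside $T$. Then $\mu[V]=|E|$. Moreover,
$\mu[X]-|E(X)|$ is at least $q(X)$ if $X$ meets $T$, and equals $\frac12d(X)$ otherwise. The
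orientation given by the second fact has $\rho(X)=\mu[X]-|E(X)|$. So it satisfies \eqref{cut}, and
$\rho(v)=\delta(v)$ outside $T$. Theorem \ref{main} now applies.
\end{proof}

\section{Proof of the main theorem}

We begin with the easy direction.

\begin{proof}[Proof of necessity in Theorem \ref{layer}]
As $\Rt_v\subseteq B_v$, the map $\pi$ is $\M$-independent. If $v\in X$, then $T_s$ enters $X$ for
every $s\in B_v\setminus\Rt_X$. Thus
$b(v)\le r(B_v)\le r(\Rt_X)+|B_v\setminus\Rt_X|\le r(\Rt_X)+\rho(X)$.
\end{proof}

For the other direction we need some definitions. Fix a matroid on $\Rt$ of rank $k$, with rank
function $r$. A \emph{network} $N$ is a digraph $(V,A)$, now with loops allowed, in which each vertex
$v$ has a \emph{stock} $Q_v\subseteq\Rt$ and a demand $b(v)\in\{0,\dots,k\}$, and each arc $a$ has a
\emph{cargo} $R_a\subseteq\Rt$. These sets may overlap. A vertex of demand $k$ is a \emph{terminal}.
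Let $d^-(v)$ and $d^+(v)$ be the numbers of arcs with head $v$ and with tail $v$; a loop counts in
both. We call $N$ a \emph{preflow network} if $d^-(v)\ge d^+(v)$ for every non-terminal $v$.

The following game is played on $N$. In a \emph{move} $(a,H)$, the player names an arc $a=uv$ and a
flat $H$ such that
\[ Q_v\subseteq H\qquad\text{and}\qquad Q_u\cup R_a\not\subseteq H. \]
The opponent answers with \emph{any} element $s\in\Rt\setminus H$, not necessarily in $Q_u\cup R_a$.
Then $s$ is added to $Q_v$ and $a$ is deleted. Note that the move raises $r(Q_v)$ by exactly one. The
player wins when $r(Q_v)\ge b(v)$ for all $v$.

A \emph{cut} is a pair $\X=(X,J)$, where $\emptyset\ne X\subseteq V$ and $J$ is a set of arcs having
both ends in $X$. An arc \emph{enters} $\X$ if its head is in $X$ and it is not in $J$. Thus the
number of arcs entering $\X$ is
\begin{equation}\label{count}
c(\X)=\sum_{v\in X}d^-(v)-|J|.
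\end{equation}
We put
\[ H(\X)=\Span\Big(\bigcup_{v\in X}Q_v\cup\bigcup_{a\in J}R_a\Big),\qquad f(\X)=c(\X)+r(H(\X)). \]
The network is \emph{feasible} if $f(\X)\ge b(X)$ for every cut, and a cut is \emph{tight} if
equality holds. Inclusion, union and intersection of cuts are taken componentwise. For $Z\subseteq V$,
let $A_Z$ be the set of arcs with at least one end in $Z$, and let
$\X-Z=(X\setminus Z,J\setminus A_Z)$.

\begin{theo}\label{game}
In every feasible preflow network the player has a winning strategy.
\end{theo}

We prepare the proof with four claims. In all of them $N$ is a feasible preflow network. Observe
first that
\begin{equation}\label{absorb}
\text{if $a$ enters a tight cut $(X,J)$ and has both ends in $X$, then $R_a\not\subseteq H(X,J)$.}
\end{equation}
Indeed, otherwise adding $a$ to $J$ would decrease $f$.

\begin{claim}\label{uncross}
Let $\X=(X,J)$ and $\Y=(Y,K)$ be tight cuts with $Z=X\cap Y\neq\emptyset$. Then one of the following
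holds.
\begin{itemize}
\item[(a)] $\X\cap\Y$ and $\X\cup\Y$ are tight, and $H(\X\cap\Y)=H(\X)\cap H(\Y)$.
\item[(b)] $Z$ contains no terminal, $A_Z\subseteq J\cup K$, and $\X-Z$ and $\Y-Z$ are tight cuts.
\end{itemize}
\end{claim}

\begin{proof}
Suppose first that $b(Z)=\min\{b(X),b(Y)\}$. By \eqref{count}, $c$ is modular. By the submodularity
of $r$ and by $H(\X\cap\Y)\subseteq H(\X)\cap H(\Y)$,
\begin{align*}
b(X)+b(Y)=f(\X)+f(\Y)&\ge c(\X\cap\Y)+r(H(\X)\cap H(\Y))+f(\X\cup\Y)\\
&\ge f(\X\cap\Y)+f(\X\cup\Y)\\
&\ge b(Z)+b(X\cup Y)=b(X)+b(Y).
\end{align*}
All these inequalities are therefore equalities. Since nested flats of equal rank coincide, (a)
holds.

Suppose now that $b(Z)<\min\{b(X),b(Y)\}$. Then $Z$ contains no terminal, and $X\setminus Z$ and
$Y\setminus Z$ are non-empty, with $b(X\setminus Z)=b(X)$ and $b(Y\setminus Z)=b(Y)$. Let $n_0$ be the
number of arcs in $A_Z\setminus(J\cup K)$ and $n_1$ the number of arcs with both ends in $Z$. Every
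arc of $J\cap K$ has both ends in $Z$. Hence
\[ |J\cap A_Z|+|K\cap A_Z|\le|A_Z|-n_0+n_1=\sum_{v\in Z}(d^-(v)+d^+(v))-n_0\le2\sum_{v\in Z}d^-(v)-n_0. \]
By \eqref{count}, this gives $c(\X)+c(\Y)\ge c(\X-Z)+c(\Y-Z)+n_0$. As $r$ is monotone,
\[ b(X)+b(Y)=f(\X)+f(\Y)\ge f(\X-Z)+f(\Y-Z)+n_0\ge b(X)+b(Y)+n_0, \]
and (b) follows.
\end{proof}

If an arc $a$ enters two tight cuts, then alternative (b) is impossible. So if $a$ enters some tight
cut, there is a largest tight cut $\X_a$ entered by $a$. We put $H_a=H(\X_a)$. This flat contains the
stock of the head of $a$.

\begin{claim}\label{move}
Let $a=uv$ be an arc. If $a$ enters no tight cut, then $N-a$ is feasible. Otherwise, for every
$s\notin H_a$, deleting $a$ and adding $s$ to $Q_v$ gives a feasible network.
\end{claim}

\begin{proof}
A cut $\X$ of the new network is a cut of $N$. Its value drops by at most one, and only if $a$ enters
$\X$ in $N$. If, in addition, $\X$ is tight in $N$, then $H(\X)\subseteq H_a$. So $s$ raises the rank
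term and makes up for the loss.
\end{proof}

The next claim adapts the minimal tight set argument of \cite{DNS}.

\begin{claim}\label{terminal}
Suppose that every vertex is a terminal, every arc enters a tight cut and some stock has rank less
than $k$. Then there is an arc $a=uv$ with $Q_u\cup R_a\not\subseteq H_a$.
\end{claim}

\begin{proof}
Call a tight cut $\X=(X,J)$ \emph{uneven} if $\Span(Q_v)\neq H(\X)$ for some $v\in X$. The cut $(V,A)$
is entered by no arc, so it is tight, its flat is $\Rt$, and it is uneven. Let $\X=(X,J)$ be a minimal
uneven tight cut, and choose $v_0\in X$ with $H_0=\Span(Q_{v_0})\subsetneq H(\X)$. Let
$Y=\{v\in X:Q_v\subseteq H_0\}$ and let $K$ be the set of arcs of $J$ with head in $Y$.

Suppose that $Q_u\cup R_a\subseteq H_0$ for every $a=uv\in K$. Then $(Y,K)$ is a cut with flat $H_0$,
and every arc entering it enters $\X$. So $f(Y,K)<f(\X)=k$, a contradiction. Hence some $a=uv\in K$
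satisfies $Q_u\cup R_a\not\subseteq H_0$.

The cuts $\X$ and $\X_a$ share the terminal $v$, so Claim \ref{uncross}(a) applies to them. The tight
cut $\X\cap\X_a$ does not contain $a$. It is thus smaller than $\X$, and so it is not uneven. Therefore
\[ H(\X)\cap H_a=H(\X\cap\X_a)=\Span(Q_v)\subseteq H_0. \]
As $a\in J$, we have $Q_u\cup R_a\subseteq H(\X)$. It follows that $Q_u\cup R_a\not\subseteq H_a$.
\end{proof}

To \emph{split off} two non-loop arcs $e=ux$ and $e'=xw$ is to replace them by a new arc $g=uw$ with
cargo
\[ R_g=R_e\cup Q_x\cup R_{e'}. \]
The stock of $x$ is kept, and $g$ is a loop if $u=w$. The result is again a preflow network.

\begin{claim}\label{split}
Let $x$ be a non-terminal with $b(x)=0$ and with no loop. For every arc $e'=xw$ there is an arc
$e=ux$ such that splitting off $e$ and $e'$ gives a feasible network.
\end{claim}

\begin{proof}
Consider the following families of tight cuts $\X=(X,J)$:
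\begin{align*}
\mathcal A&=\{\X: x\notin X,\ w\in X,\ Q_x\cup R_{e'}\subseteq H(\X)\},\\
\mathcal B&=\{\X: x\in X,\ e'\notin J\}.
\end{align*}
Two members of the same family share an end of $e'$ and neither contains $e'$, so Claim
\ref{uncross}(a) applies to them. Hence $\mathcal A$, if non-empty, has a largest member
$\X_1=(X_1,J_1)$, and $\mathcal B$, if non-empty, has a smallest member $\X_2=(X_2,J_2)$. We look for
an arc $e=ux$ such that
\begin{itemize}
\item[(A)] if $\mathcal A\ne\emptyset$, then $u\notin X_1$ or $R_e\not\subseteq H(\X_1)$;
\item[(B)] if $\mathcal B\ne\emptyset$, then $e\in J_2$.
\end{itemize}
Note that $d^-(x)\ge d^+(x)\ge1$.

Suppose that $\mathcal B=\emptyset$. If every arc with head $x$ violated (A), we could add to $\X_1$
the vertex $x$, all these arcs and $e'$. The resulting cut would have the same flat and one entering
arc fewer, contrary to feasibility. So $e$ exists.

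Suppose that $\mathcal B\neq\emptyset$. We first show that $J_2$ contains an arc with head $x$. If
not, then $b(X_2)=f(\X_2)\ge d^-(x)>b(x)$, so $\X_2-x$ is a cut with $b(X_2\setminus x)=b(X_2)$. Since
$e'\notin J_2$,
\[ c(\X_2-x)\le c(\X_2)-d^-(x)+d^+(x)-1<c(\X_2), \]
contrary to feasibility. So we may choose $e=ux\in J_2$. Assume that $\mathcal A\ne\emptyset$ and
$u\in X_1$, and apply Claim \ref{uncross} to $\X_1$ and $\X_2$, with $u\in Z=X_1\cap X_2$. In case (a),
$e'$ enters the tight cut $\X_1\cup\X_2$, which contains $x$ and $w$ and whose flat contains $R_{e'}$.
This contradicts \eqref{absorb}. In case (b), $\X_2-Z$ belongs to $\mathcal B$ because $x\notin Z$, and
this contradicts the minimality of $\X_2$. Thus $e$ satisfies (A) and (B).

Split off $e$ and $e'$. Let $\X'=(X,J')$ be a cut of the new network and $f'(\X')$ its value there.
Let $\X=(X,J'\setminus g)$, which is a cut of $N$ containing neither $e$ nor $e'$. By \eqref{count},
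the four possible cases are as follows.
\begin{itemize}
\item $x\notin X$ and $g\notin J'$. Then $f'(\X')=f(\X)$.
\item $x\notin X$ and $g\in J'$. Then $u,w\in X$, and $f'(\X')<b(X)$ is only possible if $\X$ is tight
and $R_g\subseteq H(\X)$. In that event $\X\in\mathcal A$, so $u\in X_1$ and $R_e\subseteq H(\X_1)$,
contrary to (A).
\item $x\in X$ and $g\in J'$. Then $f'(\X')=f(X,(J'\setminus g)\cup\{e,e'\})$.
\item $x\in X$ and $g\notin J'$. Then $f'(\X')=f(\X)-1$. If $\X$ were tight, it would be a member of
$\mathcal B$ not containing $e$, contrary to (B).
\end{itemize}
In each case $f'(\X')\ge b(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{game}]
We use induction on $|V|+|A|$. We may assume that some demand is not yet met.

Deleting a loop, or an arc whose head is a terminal, leaves a preflow network. If such an arc enters
no tight cut, the player ignores it and wins by Claim \ref{move} and induction. So assume that each
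such arc enters a tight cut. If there is a loop $a$, then $(a,H_a)$ is a move by \eqref{absorb}. If
all vertices are terminals, then Claim \ref{terminal} provides a move $(a,H_a)$. In both cases, by
Claim \ref{move}, every answer leads to a smaller feasible preflow network, and we are done.

It remains to consider a loopless network with a non-terminal. Let $x$ be a vertex of minimum demand.
Lower its demand to $0$ and apply Claim \ref{split} until no arc has tail $x$; this creates no arc
incident with $x$. Then delete $x$ with its remaining arcs. This does not change the value of any cut
avoiding $x$ and does not increase any out-degree. So we obtain a smaller feasible preflow network
$N'$, in which the player has a winning strategy.

The player now plays on $N$ and simulates this strategy, keeping the stocks of the vertices other
than $x$ equal in the two games. Let $Q_x^0$ be the initial stock of $x$; the symbols $Q_v$ denote
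current stocks. A move of $N'$ on an arc of $N$ is copied. Consider a move $(g,H)$ of $N'$, where $g$
arose from $e=ux$ and $e'=xw$. Neither $e$ nor $e'$ has been played, and
\[ Q_w\subseteq H,\qquad Q_u\cup R_e\cup Q_x^0\cup R_{e'}\not\subseteq H. \]
If $Q_x\cup R_{e'}\not\subseteq H$, the player makes the move $(e',H)$ and leaves $e$ unused.
Otherwise $Q_x\subseteq H$ and $Q_u\cup R_e\not\subseteq H$. The player then makes the move $(e,H)$,
after which $Q_x\not\subseteq H$, and continues with $(e',H)$. In both cases the answer to $(e',H)$ is
an element outside $H$. It is therefore a valid answer to $(g,H)$, and the simulation goes on with
this answer.

When the game on $N'$ is won, we have $r(Q_v)\ge b(v)\ge b(x)$ for every $v\neq x$, where $b(x)$ is
again the original demand. Suppose that $r(Q_x)<b(x)$. Each move on an arc with head $x$ has raised
$r(Q_x)$ by one. So the number of these moves is
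\[ r(Q_x)-r(Q_x^0)<b(x)-r(Q_x^0)\le d^-(x), \]
where the last inequality is the feasibility of the cut $(\{x\},\emptyset)$ in the initial network.
Hence some arc $ux$ is unused. As $u\ne x$, we have $r(Q_u)\ge b(x)>r(Q_x)$, so $(ux,\Span(Q_x))$ is a
move. Repeating this step meets the demand of $x$.
\end{proof}

We can now build the arborescences. Treating the parts one after the other is the technique of
H\"orsch and Szigeti \cite{HS}, who derived Theorem \ref{kir} from Theorem \ref{dns} in this way.

\begin{proof}[Proof of sufficiency in Theorem \ref{layer}]
Start with arborescences without arcs, so that $B_v=\Rt_v$. Suppose that we have an independent
packing that meets the demands in $V_1\cup\dots\cup V_{j-1}$ and only uses arcs with head in this set.
We extend it to $V_j$.

Let $k=b(V_j)$. By \eqref{cut} for $X=V$, we have $k\le r(\Rt)$. Let $\M'$ be the truncation of $\M$
to rank $k$. Below, $r$ and $\Span$ refer to $\M$. Define a network $N$ over $\M'$ on the vertex set
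$V_j$, with stocks $Q_v=\Rt_v$ and demands $b(v)$. It has the arcs of $D[V_j]$, with empty cargo.
Moreover, for each arc $uv$ of $D$ entering $V_j$, it has a loop at $v$ with cargo $B_u$. By (ii), $N$
is a preflow network.

To see that $N$ is feasible, let $(X,J)$ be a cut. Let $U$ be the set of tails of those arcs of $D$
whose loops belong to $J$, and let $L=\Span(\Rt_X\cup\bigcup_{u\in U}B_u)$. Then
$f(X,J)=c(X,J)+\min\{k,r(L)\}$, so we may assume that $r(L)<k$. Every $u\in U$ then satisfies
$b(u)\le r(B_u)<k$, and hence $b(u)\ge r(\Rt_{P(u)})$ by (i). Since $B_u\subseteq\Rt_{P(u)}$, it follows
that $B_u$ spans $\Rt_{P(u)}$. So $X'=X\cup P(U)$ satisfies $\Rt_{X'}\subseteq L$. An arc of $D$ entering
$X'$ has its head in $X$ and its tail outside $X\cup U$, so it corresponds to an arc of $N$ entering
$(X,J)$. By \eqref{cut},
\[ f(X,J)\ge\rho(X')+r(\Rt_{X'})\ge b(X')\ge b(X). \]

Let the player follow the strategy of Theorem \ref{game}. We act as the opponent and maintain
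$Q_v=B_v$ for $v\in V_j$. Consider a move $(a,H)$, where $a$ corresponds to the arc $uv$ of $D$.
Whether or not $a$ is a loop, the definition of a move gives $B_v\subseteq H$ and
$B_u\not\subseteq H$. We answer with some $s\in B_u\setminus H$ and add $uv$ to $T_s$. Being a proper
flat of $\M'$, the set $H$ is a flat of $\M$, so $s\notin\Span(B_v)$. Hence $T_s$ remains an
arborescence and $B_v$ remains independent. No arc is used twice. When the player wins, the demands
in $V_j$ are met.
\end{proof}

\section{Algorithmic aspects}

Assume that $\M$ is given by a rank oracle. We use the fact that a submodular function can be
minimised in polynomial time over a lattice of sets described by a preorder, and that the largest
minimiser can be found as well \cite{IFF,S}.

\begin{theo}
Under the hypotheses of Theorem \ref{layer}, one can find in polynomial time an independent
$(\M,b)$-packing, a vertex $v$ for which $\Rt_v$ is dependent, or a set violating \eqref{cut}.
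\end{theo}

\begin{proof}
Condition \eqref{cut} is tested by minimising $\rho(X)+r(\Rt_X)$ over the sets containing $v$, for
each $v\in V$. It remains to compute the strategy of Theorem \ref{game}.

Regard a cut as a subset of $V\cup A$. The cuts containing a vertex $t$ form a lattice on which $f$
is submodular. So do those among them that are entered by a given arc $a$. Minimising over the former
for all $t$ tests feasibility, and the arc $e$ of Claim \ref{split} can then be found by trial. The
cut $\X_a$ is the union of the largest minimisers over the latter, taken over those $t$ for which the
minimum equals $b(t)$.

Each step of the induction makes at most one recursive call. So at most $|V|+|A|+1$ networks occur in
a play, and at most $|A|$ moves are made in each of them.
\end{proof}

The minimum cost version, which is polynomial in the setting of Theorem \ref{dns} \cite{DNS}, is
NP-hard in the setting of Theorem \ref{main}. With one root and $0$--$1$ demands in a bidirected
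graph, it is the Steiner tree problem.

\section{Final remarks}

We first show that the degree hypothesis is sharp. Let $G_0=(U,E_0)$ be a simple graph and let
$1\le\ell<|U|$. The roots will be labelled by elements of $U$, and the rank of a set of roots is the
number of its distinct labels. The digraph consists of
\begin{itemize}
\item a vertex $z$ with one root of each label;
\item a vertex $x$ with no root and with $\ell$ arcs from $z$;
\item for each edge $e\in E_0$, a vertex $t_e$ with one arc from $z$, one arc from $x$, and one root of
each label that is not an end of $e$.
\end{itemize}
Let $b(x)=0$ and let all other demands be $|U|$. Condition \eqref{cut} holds, since a set containing
$t_e$ but not $z$ is entered by at least two arcs. The vertex $t_e$ must obtain an end of $e$ from
$x$. So an $(\M,b)$-packing exists if and only if $G_0$ has a vertex cover of size at most $\ell$.
Thus the problem is NP-complete even in acyclic digraphs in which only one vertex violates the
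hypothesis of Theorem \ref{main}. If $G_0$ is a matching with $\ell+1$ edges, then
$\delta(x)=\rho(x)+1$ and there is no $(\M,b)$-packing.

In this last example, introduce one more label. Give a root with this label to $z$ and to each $t_e$,
and raise their demands by one. Add a vertex $y$ of demand $1$ with one such root, and the arc $yx$.
Now $\rho(x)=\delta(x)$, condition \eqref{cut} holds, and (i) holds for the parts $\{y\}$ and
$V\setminus y$. There is still no $(\M,b)$-packing. Hence in (ii) the arcs coming from earlier parts
cannot be counted.
\medskip

Finally, Theorem \ref{main} yields a bound that is valid in every digraph.

\begin{cor}
Suppose that $\pi$ is $\M$-independent and \eqref{cut} holds. Let $\Delta$ be the sum of
$\max\{0,\delta(v)-\rho(v)\}$ over the vertices $v$ with $b(v)<b(V)$. Then there is an independent
packing with $|B_v|\ge b(v)-\Delta$ for all $v\in V$.
\end{cor}

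\begin{proof}
Add a vertex $z$ of demand $b(V)$, and place at $z$ a parallel copy of a base of $\M$. Add $\Delta$
arcs leaving $z$ so that the degree hypothesis holds. Condition \eqref{cut} is preserved, so Theorem
\ref{main} applies. Discard the arborescences rooted at $z$. At most $\Delta$ of them meet $V$, and
the remaining arborescences use no new arc.
\end{proof}

\end{document}
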